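\documentclass[reqno,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}

\newcommand{\B}{\mathbf{B}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\LCS}{\varGamma}
\newcommand{\Dic}{\mathrm{Dic}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\BM}{\mathrm{BM}}

\begin{document}
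\title{\Large\bfseries The lower central series of partitioned braid groups\\ of the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the lower central series of the partitioned braid group $\B_{2,m}(\bR\bP^2)$ does not stop for any $m\geq 3$. This is the one case left open in the classification of Darn\'e, Palmer and Souli\'e. We compute all nilpotent quotients of these groups, and do the same for $\B_{1,m}(\bR\bP^2)$ and $\B_{2,m}(\bS^2)$. As an application, we construct a pro-nilpotent Lawrence-Krammer-Bigelow representation of the braid groups of the projective plane.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The lower central series of the braid group $\B_n$ is constant from its second term onwards \cite{GL}. The corresponding question for braid groups of surfaces has been studied by Bellingeri, Gervais and Guaschi \cite{BGG}, by Gon\c{c}alves and Guaschi for the sphere $\bS^2$ and the projective plane $\bP=\bR\bP^2$ \cite{GG09,GG11}, and by Guaschi and Pereiro \cite{GP}. The answer becomes much more varied for \emph{partitioned} braid groups, in which the strands are divided into blocks that every braid must preserve.

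Darn\'e, Palmer and Souli\'e \cite{DPS} decided whether the lower central series stops for the partitioned braid groups of all surfaces, and for their virtual and welded analogues, with a single exception. This is the family $\B_{2,m}(\bP)$, $m\geq 3$, of braids on the projective plane with one block of two strands and one block of $m$ strands. They conjectured, on the basis of computer calculations, that its lower central series does not stop.

\paragraph*{The remaining case.}
Our main result proves this conjecture and determines the whole series. Write
\begin{equation}\label{eq:dic}
\Dic_{4n}=\langle a,b \mid a^{2n}=1,\ b^2=a^n,\ bab^{-1}=a^{-1}\rangle
\end{equation}
for the dicyclic group of order $4n$. We let $\Dic_{16}$ act on the Gaussian integers $\bZ[i]$, with $a$ acting as multiplication by $i$ and $b$ as complex conjugation. The terms of the lower central series are denoted by $\LCS_r$, and their intersection by $\LCS_\infty$.

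\begin{athm}\label{thm:A}
For every $m\geq 3$ there is an isomorphism
\[
\B_{2,m}(\bP)/\LCS_\infty\;\cong\;\bZ/2\times\bigl(\bZ[i]\rtimes\Dic_{16}\bigr).
\]
The lower central series of $\B_{2,m}(\bP)$ does not stop, and its successive quotients are
\[
\LCS_r/\LCS_{r+1}\;\cong\;
\begin{cases}
(\bZ/2)^4 & \text{if } r=1,\\
(\bZ/2)^2 & \text{if } r=2,3,\\
\bZ/2 & \text{if } r\geq 4.
\end{cases}
\]
\end{athm}

In particular, the nilpotent quotients of $\B_{2,m}(\bP)$ do not depend on $m\geq 3$.

The starting point is an idea from the construction by Palmer and Souli\'e of the pro-nilpotent Lawrence-Krammer-Bigelow representation \cite{PS}. For braids on the disc, they record separately the total winding number of each of two points around a large block. Exchanging the two points exchanges these numbers, and the resulting virtually abelian group $\bZ^2\rtimes\bZ$ carries an infinite tower of nilpotent quotients. On the projective plane, winding numbers around the large block are not available. We therefore reverse the roles: we hold the two points still, using rotations of $\bP$, and record the homology class traced out by the large block in their complement. This gives the lattice $\bZ[i]$, and the rotations give the group $\Dic_{16}$.

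\paragraph*{Two further families.}
For $\B_{1,m}(\bP)$ and $\B_{2,m}(\bS^2)$, it is shown in \cite{DPS} that the lower central series stops, at an index that is located there up to an error of one. The same method gives the exact index.

\begin{athm}\label{thm:B}
Let $m\geq 3$ and let $v$ be the $2$-adic valuation of $m$. Then
\[
\B_{1,m}(\bP)/\LCS_\infty\cong\bZ/2\times\Dic_{2^{v+3}}
\qquad\text{and}\qquad
\B_{2,m}(\bS^2)/\LCS_\infty\cong\bZ\times\Dic_{2^{v+2}}.
\]
The smallest $r$ with $\LCS_r=\LCS_{r+1}$ is $v+3$ for the first group and $v+2$ for the second.
\end{athm}

\paragraph*{Pro-nilpotent representations.}
The pro-nilpotent representations of surface braid groups in \cite{PS} are defined for non-closed surfaces. Theorem~\ref{thm:A} provides a tower over which such a representation exists for a closed surface. The terminology is recalled in \S\ref{s:towers}.

\begin{athm}\label{thm:C}
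Let $m\geq 3$, let $\bP_m$ be the complement of $m$ points in $\bP$, and set $Q_r=\B_{2,m}(\bP)/\LCS_r$. The Borel-Moore homology groups
\[
V_r=H_2^{\BM}\bigl(C_2(\bP_m);\bZ[Q_r]\bigr),\qquad r\geq 2,
\]
are non-zero and form a pro-nilpotent representation of $\B_m(\bP)$ over $Q_\bullet$.
\end{athm}

We make no claim about the faithfulness of these representations.

\paragraph*{Outline.}
In \S\ref{s:towers} we compute the lower central series of the groups appearing on the right-hand sides of Theorems~\ref{thm:A} and~\ref{thm:B}. In \S\ref{s:recipe} we give a general recipe for finding the nilpotent quotients of a braid group with one small and one large block. It is applied in \S\ref{s:main} to prove Theorem~\ref{thm:A} and in \S\ref{s:finite} to prove Theorem~\ref{thm:B}. Theorem~\ref{thm:C} is proven in \S\ref{s:reps}.

\section{Nilpotent towers}\label{s:towers}

For a group $G$ we set $\LCS_1(G)=G$, $\LCS_{r+1}(G)=[G,\LCS_r(G)]$ and $\LCS_\infty(G)=\bigcap_r\LCS_r(G)$, and we abbreviate $G/\LCS_r(G)$ to $G/\LCS_r$. The series \emph{stops} if $\LCS_r(G)=\LCS_{r+1}(G)$ for some $r$.

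\begin{defn}[{\cite[\S 1]{PS}}]\label{def:tower}
A \emph{nilpotent tower} $Q_\bullet$ consists of groups $Q_r$ of nilpotency class exactly $r-1$, for $r\geq 2$, and surjections $Q_{r+1}\to Q_r$. A \emph{pro-nilpotent representation} of a group over $Q_\bullet$ consists of representations $V_r$ on right $\bZ[Q_r]$-modules and isomorphisms of representations
\[
V_{r+1}\otimes_{\bZ[Q_{r+1}]}\bZ[Q_r]\cong V_r .
\]
\end{defn}

If the lower central series of $G$ does not stop, then the groups $G/\LCS_r$ form a nilpotent tower. We will need two explicit computations.

\begin{lem}\label{lem:dic}
For $r\geq 2$ we have $\LCS_r(\Dic_{4n})=\langle a^{2^{r-1}}\rangle$. If $w$ is the $2$-adic valuation of $n$, then the smallest $r$ with $\LCS_r=\LCS_{r+1}$ is $w+2$, and $\Dic_{4n}/\LCS_\infty\cong\Dic_{2^{w+2}}$.
\end{lem}

\begin{proof}
The first statement follows by induction from $[b,a^k]=a^{-2k}$. In particular $\LCS_2\neq\LCS_1$. For $r\geq 2$, we have $\LCS_r=\LCS_{r+1}$ exactly when $a^{2^{r-1}}$ has odd order. Since $a$ has order $2n$, this means that $r-1\geq w+1$. Finally, adding the relation $a^{2^{w+1}}=1$ to \eqref{eq:dic} turns $b^2=a^n$ into $b^2=a^{2^w}$, which gives the presentation of $\Dic_{2^{w+2}}$.
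\end{proof}

\begin{lem}\label{lem:gauss}
Let $W=\bZ[i]\rtimes\Dic_{16}$. For all $r\geq 1$ we have
\[
\LCS_r(W)=(1+i)^{r-1}\bZ[i]\rtimes\LCS_r(\Dic_{16}).
\]
In particular $\LCS_\infty(W)=1$, and $\LCS_r(W)/\LCS_{r+1}(W)$ is isomorphic to $(\bZ/2)^3$ for $r=1$, to $(\bZ/2)^2$ for $r=2,3$ and to $\bZ/2$ for $r\geq 4$.
\end{lem}

\begin{proof}
Write $A_r=(1+i)^{r-1}\bZ[i]$ and $D=\Dic_{16}$. Each $A_r$ is $D$-invariant, and $D$ acts trivially on $A_r/A_{r+1}$ because this group has order two. Hence $[D,A_r]\subseteq A_{r+1}$. Equality holds, since $[a,A_r]=(i-1)A_r=A_{r+1}$.

We also have $[\LCS_r(D),A_1]\subseteq A_{r+1}$ for all $r$. For $r=1$ this has just been shown. For $r=2$, the generator $a^2$ of $\LCS_2(D)$ acts by $-1$, and $2\bZ[i]=A_3$. For $r\geq 3$, the group $\LCS_r(D)\subseteq\langle a^4\rangle$ acts trivially.

These facts give $[W,A_r\rtimes\LCS_r(D)]=A_{r+1}\rtimes\LCS_{r+1}(D)$, so the formula follows by induction. It implies that
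\[
\LCS_r(W)/\LCS_{r+1}(W)\cong\bZ/2\times\LCS_r(D)/\LCS_{r+1}(D).
\]
By Lemma~\ref{lem:dic}, the successive quotients for $D$ are $(\bZ/2)^2$, $\bZ/2$ and $\bZ/2$, after which $\LCS_4(D)=1$. As $\bigcap_rA_r=0$, we also obtain $\LCS_\infty(W)=1$.
\end{proof}

\section{The general recipe}\label{s:recipe}

All surfaces are connected and without boundary. We write $C_m(M)$ for the space of unordered configurations of $m$ distinct points in a surface $M$, and $C_{k,m}(M)$ for the space of disjoint pairs consisting of a $k$-point and an $m$-point configuration. Their fundamental groups are $\B_m(M)$ and $\B_{k,m}(M)$. On both groups, $\sgn$ denotes the homomorphism to $\bZ/2$ given by the sign of the permutation of the $m$ points.

\subsection{The large block}

The facts in this subsection are known (see \cite{BGG,GP,DPS}); we include proofs in the form that we need. Fix $m\geq 3$ and a disc $D\subset M$ containing the base configuration. Let $\sigma_1,\ldots,\sigma_{m-1}\in\B_m(M)$ be the standard half-twists in $D$, and let
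\[
\Sigma\colon\B_m(M)\longrightarrow H_1(M;\bZ)
\]
send a braid to the class of the $1$-cycle formed by its strands.

\begin{lem}\label{lem:sum}
The homomorphism $\Sigma$ is surjective, and its kernel is the normal closure of $\sigma_1$.
\end{lem}

\begin{proof}
The symmetric product $\Sym^m(M)$ is a $2m$-manifold with fundamental group $H_1(M;\bZ)$, and $\Sigma$ is induced by the inclusion $C_m(M)\subset\Sym^m(M)$. The complement of $C_m(M)$ is stratified by the multiplicities of the points. The stratum with exactly one double point is connected, has codimension $2$, and has $\sigma_1$ as a meridian. The other strata have codimension at least $4$. The result follows by general position.
\end{proof}

\begin{lem}\label{lem:large}
Let $m\geq 3$ and $N=\B_m(M)$, where $M$ is either non-orientable or an open annulus. Then $\LCS_\infty(N)=\LCS_2(N)$. Moreover:
\begin{enumerate}
\item if $M$ is non-orientable, then $(\Sigma,\sgn)$ induces an isomorphism $N^{\ab}\cong H_1(M;\bZ)\times\bZ/2$;
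\item if $M$ is an annulus, then $N^{\ab}$ is generated by two elements.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $r\geq 2$ and set $\bar N=N/\LCS_r$. The subgroup of $\bar N$ generated by the $\sigma_j$ is nilpotent and has cyclic abelianisation, since the $\sigma_j$ are conjugate within it. It is therefore cyclic, and all the $\sigma_j$ have the same image $\sigma\in\bar N$.

We claim that $\sigma$ is central. Let $D'\subset D$ be a smaller disc that supports $\sigma_2$ and contains all of the base configuration except its first point. By the Fadell--Neuwirth fibrations \cite{FN}, the pure braid group is generated by braids that move a single point. After conjugating by a product of the $\sigma_j^{\pm1}$, we may assume that this is the first point. By van Kampen's theorem, its trajectory is a product of loops that either lie in $D$ or avoid $D'$. Hence $N$ is generated by the $\sigma_j$ together with braids that move the first point outside $D'$. The latter commute with $\sigma_2$, which proves the claim.

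By Lemma~\ref{lem:sum}, the group $\bar N$ is thus a central extension of $H_1(M;\bZ)$ by $\langle\sigma\rangle$. If $M$ is an annulus, then $H_1(M;\bZ)$ is cyclic, so $\bar N$ is abelian and generated by two elements.

If $M$ is non-orientable, we may carry a small disc supporting $\sigma_1$ around an orientation-reversing loop that avoids the other points. This shows that $\sigma_1$ is conjugate to $\sigma_1^{-1}$, so $\sigma^2=1$. Since $\sgn$ factors through $\bar N$ and is non-trivial on $\sigma$, the map $(\Sigma,\sgn)\colon\bar N\to H_1(M;\bZ)\times\bZ/2$ is an isomorphism.

In both cases $\bar N$ is abelian for every $r\geq 2$, so $\LCS_\infty(N)=\LCS_2(N)$.
\end{proof}

\subsection{The small block}

Let $(S,k)$ be one of the pairs $(\bP,2)$, $(\bP,1)$ and $(\bS^2,2)$. We view $\bP$ as the space of lines in $\bR^3$, so that $\SO(3)$ acts on $S$ in each case. The space $C_k(S)$ deformation retracts onto a single orbit:
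\begin{itemize}
\item for $(\bP,2)$, onto the orthogonal pairs of lines, by opening the acute angle between two lines symmetrically until it is a right angle;
\item for $(\bP,1)$, onto itself, as the action is transitive;
\item for $(\bS^2,2)$, onto the antipodal pairs, by pushing two points apart symmetrically along their great circle.
\end{itemize}

Choose a configuration $c$ in this orbit, let $H\subset\SO(3)$ be its stabiliser, and set
\[
M=S\smallsetminus c,\qquad F=C_m(M),\qquad N=\pi_1(F),\qquad G=\B_{k,m}(S).
\]
Forgetting the large block defines a fibre bundle $C_{k,m}(S)\to C_k(S)$ with fibre $F$ \cite{FN}. Its restriction to the orbit $\SO(3)/H$ is the associated bundle $\SO(3)\times_HF$. Therefore
\begin{equation}\label{eq:borel}
G\cong\pi_1\bigl(\SO(3)\times_HF\bigr).
\end{equation}

The recipe is to replace $F$ by a simpler $H$-space that sees only the abelianisation of $N$. Abelianising the kernel of a Fadell--Neuwirth sequence is a device that has been used before to obstruct sections, by Gon\c{c}alves and Guaschi \cite{GG05} and by Makri \cite{Ma}.

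\begin{prop}\label{prop:recipe}
Let $m\geq 3$. Suppose that we are given an $H$-equivariant map $f\colon F\to F'$ to a path-connected $H$-space and a homomorphism $\chi\colon G\to C$, such that $(f_*,\chi|_N)$ induces an isomorphism
\begin{equation}\label{eq:hyp}
N^{\ab}\cong\pi_1(F')\times C .
\end{equation}
Set $G'=\pi_1(\SO(3)\times_HF')\times C$. Then $f$ and $\chi$ induce a surjection $\phi\colon G\to G'$ whose kernel is contained in $\LCS_\infty(G)$. Hence $G/\LCS_r\cong G'/\LCS_r$ for all $r\leq\infty$.
\end{prop}

\begin{proof}
Write $O=\SO(3)/H$. The map $f$ induces a map of bundles over $O$, and so, together with $\chi$, a diagram with exact rows
\[
\begin{array}{ccccccccc}
\pi_2(O)&\xrightarrow{\ \partial\ }&N&\longrightarrow&G&\longrightarrow&\pi_1(O)&\longrightarrow&1\\[2pt]
\|&&\big\downarrow&&\big\downarrow{\scriptstyle\phi}&&\|&&\\[2pt]
\pi_2(O)&\xrightarrow{(\partial',0)}&\pi_1(F')\times C&\longrightarrow&G'&\longrightarrow&\pi_1(O)&\longrightarrow&1.
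\end{array}
\]
The left-hand square commutes because the image of $\partial$ is trivial in $G$, and is thus killed by $\chi$. The second vertical map is surjective by \eqref{eq:hyp}, so $\phi$ is surjective.

Now let $g\in\ker\phi$. Then $g$ is the image of some $n\in N$, and $n$ has the same image in $\pi_1(F')\times C$ as $\partial(s)$ for some $s\in\pi_2(O)$. So $g$ is also the image of $n\,\partial(s)^{-1}$, which lies in $\LCS_2(N)$ by \eqref{eq:hyp}. In our three cases, $M$ is either non-orientable or an annulus, so $\LCS_2(N)=\LCS_\infty(N)$ by Lemma~\ref{lem:large}. Any homomorphism $N\to G$ sends $\LCS_\infty(N)$ into $\LCS_\infty(G)$, and hence $g\in\LCS_\infty(G)$.

For the last statement, $\phi$ is surjective with kernel contained in every $\LCS_r(G)$, so $\phi^{-1}(\LCS_r(G'))=\LCS_r(G)$ for all finite $r$. Intersecting over $r$ gives the case $r=\infty$.
\end{proof}

\section{Two points on the projective plane}\label{s:main}

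Let $e_1,e_2,e_3$ be the standard basis of $\bR^3$ and take $c=\{[e_1],[e_2]\}$. Its stabiliser $H$ is dihedral of order $8$. It is generated by the quarter-turn $\alpha$ about $e_3$ that sends $e_1$ to $e_2$, and the half-turn $\beta$ about $e_1-e_2$. The preimage of $H$ in $\SU(2)$ is $\Dic_{16}$, with $a$ lifting $\alpha$ and $b$ lifting $\beta$. Therefore
\begin{equation}\label{eq:orbit}
\pi_1(\SO(3)/H)\cong\Dic_{16}\qquad\text{and}\qquad\pi_2(\SO(3)/H)=0 .
\end{equation}
This recovers Van Buskirk's computation of $\B_2(\bP)$ \cite{VB}. Note that $H$ fixes the point $z=[e_3]$ of $M=\bP\smallsetminus c$.

\begin{lem}\label{lem:module}
There is an isomorphism $H_1(M;\bZ)\cong\bZ[i]$ under which $\alpha$ acts as multiplication by $i$ and $\beta$ as complex conjugation.
\end{lem}

\begin{proof}
Set $u=e_1+e_2$ and $u'=-e_1+e_2$, and consider the loops at $z$ given by
\[
\ell(\theta)=[\cos\theta\,e_3+\sin\theta\,u],\qquad
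\ell'(\theta)=[\cos\theta\,e_3+\sin\theta\,u'],\qquad 0\leq\theta\leq\pi .
\]
Their images are two projective lines that meet only at $z$. The complement of these lines consists of two open discs, each containing one point of $c$. So $M$ deformation retracts onto the union of the lines, and $\ell,\ell'$ form a basis of $H_1(M;\bZ)$.

The rotation $\alpha$ sends $(e_3,u,u')$ to $(e_3,u',-u)$, so it sends $\ell\mapsto\ell'$ and $\ell'\mapsto-\ell$. The rotation $\beta$ sends $(e_3,u,u')$ to $(-e_3,-u,u')$, so it sends $\ell\mapsto\ell$ and $\ell'\mapsto-\ell'$. We may thus identify $\ell$ with $1$ and $\ell'$ with $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We apply Proposition~\ref{prop:recipe} with $F'=\Sym^m(M)$, with $f$ the inclusion and with $\chi=\sgn$. The map $f$ is $H$-equivariant and induces $\Sigma$ on fundamental groups. Hypothesis \eqref{eq:hyp} therefore holds by Lemma~\ref{lem:large}(1).

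By \eqref{eq:orbit}, the bundle $\SO(3)\times_HF'\to\SO(3)/H$ gives a short exact sequence
\[
1\longrightarrow H_1(M;\bZ)\longrightarrow\pi_1\bigl(\SO(3)\times_HF'\bigr)\longrightarrow\Dic_{16}\longrightarrow 1 .
\]
The point $m\cdot z\in\Sym^m(M)$ is fixed by $H$, so it defines a section of the bundle, and the sequence splits. The action of $\Dic_{16}$ on the kernel is induced by the action of $H$ on $M$. By Lemma~\ref{lem:module}, the middle group is thus $W=\bZ[i]\rtimes\Dic_{16}$.

Proposition~\ref{prop:recipe} now gives
\[
\B_{2,m}(\bP)/\LCS_r\cong(\bZ/2\times W)/\LCS_r\qquad\text{for all } r\leq\infty .
\]
By Lemma~\ref{lem:gauss} we have $\LCS_\infty(W)=1$, which proves the first statement of the theorem. The same lemma gives the successive quotients, the direct factor $\bZ/2$ contributing only for $r=1$. They are all non-trivial, so the series does not stop.
\end{proof}

\begin{rmk}
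The passage from $C_m(M)$ to $\Sym^m(M)$ explains why $m$ disappears from the answer: it allows the whole of the large block to sit at the fixed point $z$. It also follows from Lemma~\ref{lem:gauss} that the pro-nilpotent completion of $\B_{2,m}(\bP)$ is $\bZ/2\times(\bZ_2[i]\rtimes\Dic_{16})$, where $\bZ_2$ is the ring of $2$-adic integers.
\end{rmk}

\section{Two families whose series stops}\label{s:finite}

In the other two cases, $H\cong\mathrm{O}(2)$ is the stabiliser of an axis, and we take $F'$ to be the circle $\U(1)$. We will use the following observation. If $H$ acts transitively on $\U(1)$ with dihedral stabiliser $H_0$ of order $2n$, then $\SO(3)\times_H\U(1)\cong\SO(3)/H_0$. The fundamental group of this space is the preimage of $H_0$ in $\SU(2)$, so
\begin{equation}\label{eq:circle}
\pi_1\bigl(\SO(3)\times_H\U(1)\bigr)\cong\Dic_{4n}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B} for the projective plane]
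Take $c=[e_3]$, so that $M$ is an open M\"obius band. A line in $M$ projects to a line in the plane spanned by $e_1$ and $e_2$, and thus has an azimuth $\theta\in\bR/\pi\bZ$. The map $e^{2i\theta}\colon M\to\U(1)$ is a homotopy equivalence. Define $f\colon F\to\U(1)$ by
\[
f=\exp\bigl(2i(\theta_1+\cdots+\theta_m)\bigr),
\]
where $\theta_1,\ldots,\theta_m$ are the azimuths of the points of a configuration. Then $f_*=\Sigma$, so \eqref{eq:hyp} holds with $\chi=\sgn$, by Lemma~\ref{lem:large}(1).

The rotation through an angle $\varphi$ about $e_3$ multiplies $f$ by $e^{2im\varphi}$, and the half-turn about $e_1$ replaces $f$ by its conjugate. So $f$ is equivariant for a transitive action of $H$ on $\U(1)$. The stabiliser of $1$ is generated by this half-turn and the rotation through $\pi/m$, and is dihedral of order $4m$. By \eqref{eq:circle} and Proposition~\ref{prop:recipe},
\[
\B_{1,m}(\bP)/\LCS_r\cong(\bZ/2\times\Dic_{8m})/\LCS_r\qquad\text{for all } r\leq\infty .
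\]
We conclude by Lemma~\ref{lem:dic} with $n=2m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B} for the sphere]
Identify $\bS^2$ with $\bC\cup\{\infty\}$ and take $c=\{0,\infty\}$. Then $M=\bC^\times$, and $H$ consists of the maps $x\mapsto\lambda x^{\pm1}$ with $|\lambda|=1$. For a configuration $\{x_1,\ldots,x_m\}\in F$, consider the non-zero complex numbers
\[
p=\prod_jx_j\qquad\text{and}\qquad d=p^{-(m-1)}\prod_{j\neq l}(x_j-x_l),
\]
where the last product is over ordered pairs.

The function $d$ is homogeneous of degree zero. It is also unchanged by $x\mapsto1/x$, which replaces $p$ by $p^{-1}$ and divides the product over pairs by $p^{2(m-1)}$. Hence $d$ descends to a map $\SO(3)\times_HF\to\bC^\times$. Let $\chi\colon G\to\bZ$ be the homomorphism that it induces via \eqref{eq:borel}, and set $f=p/|p|$.

The homomorphism $(f_*,\chi|_N)\colon N\to\bZ^2$ sends $\sigma_1$ to $(0,1)$. It sends a braid in which one point circles the origin once to an element with first coordinate $1$. It is therefore surjective. Since $N^{\ab}$ is generated by two elements, by Lemma~\ref{lem:large}(2), hypothesis \eqref{eq:hyp} holds.

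The map $x\mapsto\lambda x^{\pm1}$ replaces $f$ by $\lambda^mf^{\pm1}$. So $f$ is equivariant for a transitive action of $H$ on $\U(1)$, and the stabiliser of $1$ is dihedral of order $2m$. By \eqref{eq:circle} and Proposition~\ref{prop:recipe},
\[
\B_{2,m}(\bS^2)/\LCS_r\cong(\bZ\times\Dic_{4m})/\LCS_r\qquad\text{for all } r\leq\infty .
\]
We conclude by Lemma~\ref{lem:dic} with $n=m$.
\end{proof}

\section{Pro-nilpotent representations}\label{s:reps}

We now forget the small block instead of the large one. This gives a fibre bundle
\begin{equation}\label{eq:bundle}
X=C_2(\bP_m)\longrightarrow C_{2,m}(\bP)\longrightarrow C_m(\bP).
\end{equation}
The construction of \cite{PS} uses a section of the analogous bundle, and a basis of Borel-Moore homology obtained by retracting the surface onto a graph. We avoid the first by defining the local systems on the total space, and replace the second by the following lemma.

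\begin{lem}\label{lem:basechange}
Let $\cL$ be a local system of right $R$-modules on $X$ and let $R\to R'$ be a ring homomorphism. Then the canonical map
\[
H_2^{\BM}(X;\cL)\otimes_RR'\longrightarrow H_2^{\BM}(X;\cL\otimes_RR')
\]
is an isomorphism. Moreover, $H_2^{\BM}(X;\mathbb{Q})\neq 0$.
\end{lem}

\begin{proof}
The ordered configuration space is a double cover of $X$ and a bundle over $\bP_m$ with fibre $\bP_{m+1}$. Both surfaces are homotopy equivalent to finite graphs. So $X$ is aspherical, and $\pi=\pi_1(X)$ has a subgroup of index two with a finite $2$-dimensional classifying space. As $X$ is a manifold, $\pi$ has finite cohomological dimension. It follows that $\pi$ has cohomological dimension at most $2$ and is of type $FP$ \cite[Ch.~VIII]{Br}. Choose a resolution $0\to P_2\to P_1\to P_0\to\bZ\to 0$ by finitely generated projective $\bZ[\pi]$-modules.

Let $\omega$ be the orientation system of the $4$-manifold $X$. Poincar\'e duality gives natural isomorphisms
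\[
H_2^{\BM}(X;\cL)\cong H^2(\pi;\omega\otimes\cL)\cong
\operatorname{coker}\bigl(P_1^*\otimes_{\bZ[\pi]}(\omega\otimes\cL)\longrightarrow P_2^*\otimes_{\bZ[\pi]}(\omega\otimes\cL)\bigr).
\]
The first statement follows because $-\otimes_RR'$ preserves cokernels.

For the second, the surfaces $\bP_m$ and $\bP_{m+1}$ have Euler characteristics $1-m$ and $-m$, so $X$ has Euler characteristic $\binom m2\geq 3$. The cohomology of $X$ with coefficients in $\omega\otimes\mathbb{Q}$ vanishes above degree $2$ and has dimension at most $1$ in degree $0$. It is therefore non-zero in degree $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Theorem~\ref{thm:A}, the groups $Q_r=\B_{2,m}(\bP)/\LCS_r$ form a nilpotent tower. The left regular representation of $Q_r$ defines a local system $\cL_r$ of right $\bZ[Q_r]$-modules on the total space of \eqref{eq:bundle}, and
\[
\cL_{r+1}\otimes_{\bZ[Q_{r+1}]}\bZ[Q_r]=\cL_r .
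\]
Since \eqref{eq:bundle} is locally trivial, the Borel-Moore homology groups of its fibres with coefficients in $\cL_r$ form a local system on $C_m(\bP)$. Its monodromy is an action of $\B_m(\bP)$ on $V_r=H_2^{\BM}(X;\cL_r)$ by $\bZ[Q_r]$-linear automorphisms.

The maps $\cL_{r+1}\to\cL_r$ are defined on the total space, so the induced maps
\[
V_{r+1}\otimes_{\bZ[Q_{r+1}]}\bZ[Q_r]\longrightarrow V_r
\]
commute with the monodromy. They are isomorphisms by Lemma~\ref{lem:basechange}, so the $V_r$ form a pro-nilpotent representation in the sense of Definition~\ref{def:tower}. Applying the same lemma to the augmentation $\bZ[Q_r]\to\mathbb{Q}$ gives $V_r\otimes_{\bZ[Q_r]}\mathbb{Q}\cong H_2^{\BM}(X;\mathbb{Q})\neq 0$, so each $V_r$ is non-zero.
\end{proof}

\begin{rmk}
By Theorem~\ref{thm:B}, the same construction on the sphere yields only finitely many distinct layers, since $\B_{2,m}(\bS^2)/\LCS_r$ is independent of $r$ once $r\geq v+2$.
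\end{rmk}

\begin{thebibliography}{GG11}
\addcontentsline{toc}{section}{References}
\small

\bibitem[BGG]{BGG} P.~Bellingeri, S.~Gervais and J.~Guaschi, \emph{Lower central series of Artin--Tits and surface braid groups}, J. Algebra 319 (2008).

\bibitem[Br]{Br} K.~S.~Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem[DPS]{DPS} J.~Darn\'e, M.~Palmer and A.~Souli\'e, \emph{When the lower central series stops: a comprehensive study for braid groups and their relatives}, Mem. Amer. Math. Soc.; arXiv:2201.03542.

\bibitem[FN]{FN} E.~Fadell and L.~Neuwirth, \emph{Configuration spaces}, Math. Scand. 10 (1962).

\bibitem[GG05]{GG05} D.~L.~Gon\c{c}alves and J.~Guaschi, \emph{The braid group $B_{n,m}(\mathbb{S}^2)$ and a generalisation of the Fadell--Neuwirth short exact sequence}, J. Knot Theory Ramifications 14 (2005).

\bibitem[GG09]{GG09} D.~L.~Gon\c{c}alves and J.~Guaschi, \emph{The lower central and derived series of the braid groups of the sphere}, Trans. Amer. Math. Soc. 361 (2009).

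\bibitem[GG11]{GG11} D.~L.~Gon\c{c}alves and J.~Guaschi, \emph{The lower central and derived series of the braid groups of the projective plane}, J. Algebra 331 (2011).

\bibitem[GL]{GL} E.~A.~Gorin and V.~Ya.~Lin, \emph{Algebraic equations with continuous coefficients and some problems of the algebraic theory of braids}, Mat. Sb. 78 (1969).

\bibitem[GP]{GP} J.~Guaschi and C.~de Miranda e Pereiro, \emph{The lower central and derived series of the braid groups of compact surfaces}, J. Pure Appl. Algebra 224 (2020).

\bibitem[Ma]{Ma} S.~Makri, \emph{The braid groups $B_{n,m}(\mathbb{R}P^2)$ and the splitting problem of the generalised Fadell--Neuwirth short exact sequence}, Topology Appl. (2022).

\bibitem[PS]{PS} M.~Palmer and A.~Souli\'e, \emph{The pro-nilpotent Lawrence-Krammer-Bigelow representation}, arXiv:2211.01855.

\bibitem[VB]{VB} J.~Van Buskirk, \emph{Braid groups of compact $2$-manifolds with elements of finite order}, Trans. Amer. Math. Soc. 122 (1966).

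\end{thebibliography}
\end{document}
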